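\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conR}{\mathsf{R}_{\mathsf{Conj}}}
\newcommand{\B}{\mathsf{B}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the dispersive estimate on cones]{A short proof of the pointwise dispersive estimate for the Schr\"odinger equation on product cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jia and Zhang proved a pointwise dispersive estimate for the Schr\"odinger propagator with an inverse-square potential on the cone over a closed manifold $Y$ whose conjugate radius exceeds $\pi$. We give a short proof of their theorem, valid in every dimension $n\geq2$. The idea is to keep the geometric and diffractive parts of the propagator together. As a function of the wave time on $Y$, their sum is bounded and essentially band-limited, so Bernstein's inequality controls its derivatives. Hadamard's recursion then completes the proof, without Fourier integral operators, stationary phase or dyadic decompositions.
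\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $(Y,h)$ be a closed Riemannian manifold of dimension $n-1$, and give $X=C(Y)=(0,\infty)\times Y$ the metric $g=dr^2+r^2h$. This paper concerns the kernel of $e^{itH}$, where $H$ is the Friedrichs extension from $C_c^\infty(X)$ of
\begin{equation}\label{def:H}
H=\Delta_g+V_0(y)r^{-2},\qquad V_0\in C^\infty(Y;\R).
\end{equation}
All Laplacians are taken to be nonnegative. The associated operator on $Y$ is
\begin{equation}\label{def:P}
P=\Delta_h+V_0+\mu^2,\qquad \mu=\frac{n-2}{2}.
\end{equation}
The free propagator on $\R^n$ has a kernel of modulus $(4\pi|t|)^{-n/2}$, and one asks how much of this decay survives on $X$.

On two-dimensional flat cones the Euclidean rate was obtained by Ford \cite{Ford}, and again by Zhang \cite{Z}. Inverse-square potentials on $\R^3$ were treated by Fanelli, Felli, Fontelos and Primo \cite{FFFP}, and individual angular modes on general cones by Keeler and Marzuola \cite{KM}. For the full kernel the answer depends on the conjugate radius
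\[
\conR=\inf\{|v|:\ y\in Y,\ v\in T_yY,\ d\exp_y \text{ is singular at } v\}\in(0,\infty].
\]
Jia and Zhang \cite{JZ1} settled the case $\conR>\pi$. Taira \cite{Ta} treated round spheres by means of Bessel and Gegenbauer asymptotics, and showed that the estimate can fail if $\conR<\pi$. More recently, Jia and Zhang \cite{JZ2} quantified the loss due to conjugate points, using the description of the spectral measure as a Legendre distribution. That work covers many geometries not considered here, and it gives a second proof for $\conR>\pi$ under the extra assumption $P\geq\mu^2$.

Our aim is an elementary proof of the following statement, which for $n\geq3$ is the main theorem of \cite{JZ1}.

\begin{theorem}[Pointwise bound for the propagator]\label{thm:main}
Let $n\geq2$. Suppose that $\conR>\pi$ and that $P$ is strictly positive, with smallest eigenvalue $\nu_0^2$, $\nu_0>0$. There is a constant $C$ such that, for all $t\neq0$ and all $z_1=(r_1,y_1)$, $z_2=(r_2,y_2)$ in $X$,
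\begin{equation}\label{est:main}
\big|e^{itH}(z_1,z_2)\big|\leq C|t|^{-\frac n2}\times
\begin{cases}
\big(\frac{r_1r_2}{2|t|}\big)^{\nu_0-\frac{n-2}{2}}, & \frac{r_1r_2}{2|t|}\leq1,\\[1mm]
1, & \frac{r_1r_2}{2|t|}\geq1.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
In \cite{JZ1} the conjugate radius is written as the infimum of the distances between conjugate points. That number is at most $\conR$, so the hypothesis there implies ours. Replacing the threshold $1$ in \eqref{est:main} by another positive number only changes $C$.
\end{remark}

For $\alpha\geq0$ we have $\min\{1,x\}^\alpha=\min\{1,x^\alpha\}$, which gives the following.

\begin{corollary}
If $\alpha=\nu_0-\frac{n-2}2\geq0$ in Theorem \ref{thm:main}, then
\[
\|e^{itH}\|_{L^1\to L^\infty}\leq C|t|^{-\frac n2},\qquad
\|r^{-\alpha}e^{itH}r^{-\alpha}\|_{L^1\to L^\infty}\leq C|t|^{-\frac n2-\alpha}.
\]
\end{corollary}

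The $L^{q'}\to L^q$ and half-wave estimates of \cite{JZ1} are derived there from the pointwise estimate, and we do not revisit that step.

We now describe the method. Put $x=r_1r_2/(2|t|)$. After separation of variables, the difficulty is to show that the multiplier $\nu\mapsto I_\nu(ix)$, applied to $\sqrt P$, has a kernel of size $O(x^\mu)$ for $x\geq1$. Schl\"afli's formula splits this operator into a geometric integral of $\cos(s\sqrt P)$ and a diffractive integral of $\sin(\pi\sqrt P)e^{-s\sqrt P}$. Each has an endpoint singularity, and the two singularities cancel. To exhibit the cancellation, Jia and Zhang construct a parametrix for the half-wave group and a complex-phase parametrix for $e^{(-s\pm i\pi)\sqrt P}$, and match the jets of their amplitudes. They then estimate the resulting oscillatory integrals dyadically, in a number of cases.

We instead write the whole multiplier as the Fourier transform of a single function $G_x(s)$, and use two facts.
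\begin{enumerate}
\item $G_x$ is bounded by $1/\pi$, and its frequencies are essentially at most $4x$. Hence each derivative costs at most a factor $x$, also at $s=\pm\pi$. The same is true of derivatives in the variable $s^2$. The part of $G_x$ away from $[-\pi,\pi]$ is smooth uniformly in $x$.
\item If $\phi$ is even and supported in $|s|<\conR$, the kernel of $\widehat\phi(\sqrt P)$ is controlled by $\mu$ derivatives of $\phi$ in the variable $s^2$.
\end{enumerate}
Together these give $x^\mu$. The cancellation at $s=\pm\pi$ never has to be computed, and the diffractive integral is only estimated in absolute value.

The ingredients are classical, and our contribution is this way of combining them. From \cite{JZ1} we keep the starting formulas, the argument for $x\leq1$, and the idea of lifting to a ball in a tangent space; see also the heat kernel estimates of Huang and Zhang \cite{HZ}. Up to an elementary factor, $G_x$ is the propagator on the universal cover of the punctured plane. Formulas for such kernels go back to Sommerfeld \cite{So} (see also \cite{Ed}), and the boundedness of $G_x$ is the infinite-angle analogue of the estimate in \cite{Ford,Z}. Splitting a multiplier by truncating its Fourier transform is the method of \cite{CGT}. Fact (2) comes from the Hadamard--Riesz construction \cite[\S17.4]{Ho}, summed over geodesics as in \cite{Be,Ke}; a three-dimensional version below the conjugate radius also appears in \cite[\S3]{LWZ}. We prove both facts in full. Apart from textbook material, we quote only the heat kernel formula \eqref{heat} and the Bessel function formulas \eqref{bessel} and \eqref{schlafli}.

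Section \ref{sec:prop} contains the reduction to $Y$ and fact (1). Fact (2) is proved in Section \ref{sec:par}, and Theorem \ref{thm:main} in Section \ref{sec:proof}. Since reversing time conjugates the kernel, we take $t>0$. We write $\widehat\phi(\nu)=\int_\R e^{-i\nu s}\phi(s)\,ds$. Constants never depend on $x$, $y_1$ or $y_2$.

\section{The representation of the Schr\"odinger propagator}\label{sec:prop}

In this section, we express the propagator through a function of $\sqrt P$ and decompose that function.

\subsection{The reduction to the cross section}

Let $\{\varphi_k\}_{k\geq0}$ be a real orthonormal basis of $L^2(Y)$ with $P\varphi_k=\nu_k^2\varphi_k$ and $0<\nu_0\leq\nu_1\leq\cdots$. Elliptic regularity and Sobolev embedding give $\|\varphi_k\|_\infty\leq C\nu_k^{n}$, and Weyl's law gives $\nu_k\geq c(1+k)^{1/(n-1)}$. Thus, with $L=2n$,
\begin{equation}\label{sum}
\sum_k\nu_k^{-2L}\|\varphi_k\|_\infty^2<\infty.
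\end{equation}
In particular, the kernel $F(\sqrt P)(y_1,y_2)=\sum_kF(\nu_k)\varphi_k(y_1)\varphi_k(y_2)$ obeys
\begin{equation}\label{crude}
|F(\sqrt P)(y_1,y_2)|\leq C\sup_{\nu\geq\nu_0}\nu^{2L}|F(\nu)|.
\end{equation}

Cheeger's functional calculus (\cite{CT}, \cite[Chapter 8, \S8]{Tay}) and Weber's integral \cite[\S13.31]{Wa} give, for $\tau>0$,
\begin{equation}\label{heat}
e^{-\tau H}(z_1,z_2)=\frac{(r_1r_2)^{-\mu}}{2\tau}\,e^{-\frac{r_1^2+r_2^2}{4\tau}}\sum_kI_{\nu_k}\Big(\frac{r_1r_2}{2\tau}\Big)\varphi_k(y_1)\varphi_k(y_2);
\end{equation}
see \cite[\S2]{HZ} for this computation. The modified Bessel function satisfies \cite[\S3.31]{Wa}
\begin{equation}\label{bessel}
|I_\nu(\zeta)|\leq\frac{(|\zeta|/2)^\nu}{\Gamma(\nu+1)}\,e^{\Re\zeta},\qquad \nu\geq0,\quad \Re\zeta\geq0.
\end{equation}
By \eqref{sum} and \eqref{bessel}, the series in \eqref{heat} converges locally uniformly in $(\tau,z_1,z_2)$ for $\Re\tau\geq0$, $\tau\neq0$. After pairing with two functions in $C_c^\infty(X)$, both sides of \eqref{heat} are continuous on this set of $\tau$ and holomorphic in its interior. Hence \eqref{heat} holds at $\tau=-it$, and
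\begin{equation}\label{reduction}
\big|e^{itH}(z_1,z_2)\big|=(2t)^{-\frac n2}x^{-\mu}\big|M_x(\sqrt P)(y_1,y_2)\big|,
\end{equation}
where
\[
x=\frac{r_1r_2}{2t},\qquad M_x(\nu)=I_{|\nu|}(ix)\quad(\nu\in\R).
\]

\subsection{The decomposition of the multiplier}

The next result involves no geometry.

\begin{proposition}[Decomposition of $M_x$]\label{prop:dec}
Fix $R>\pi$. For every $x\geq1$ there is $f_x\in C_c^\infty([0,R^2))$ such that, with $\phi_x(s)=f_x(s^2)$,
\begin{align}
\|f_x^{(\ell)}\|_\infty&\leq C_\ell\, x^\ell, &&\ell\geq0,\label{est:f}\\
|M_x(\nu)-\widehat{\phi_x}(\nu)|&\leq C_\ell\,|\nu|^{-\ell}, &&\ell\geq2.\label{est:tail}
\end{align}
\end{proposition}

By \eqref{bessel}, the even continuous function $M_x$ decays rapidly. Therefore
\[
G_x(s)=\frac1{2\pi}\int_\R e^{i\nu s}M_x(\nu)\,d\nu
\]
is even and smooth on all of $\R$. We first compute it.

\begin{lemma}[The Sommerfeld kernel]\label{lem:G}
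For $s\neq\pm\pi$,
\begin{equation}\label{G}
2\pi G_x(s)=\mathbf 1_{\{|s|<\pi\}}\,e^{ix\cos s}-D_x(\pi+s)-D_x(\pi-s),
\end{equation}
where
\[
D_x(a)=\frac1\pi\int_0^\infty e^{-ix\cosh b}\frac{a}{a^2+b^2}\,db.
\]
Moreover, for $a\neq0$ and $\ell\geq1$,
\begin{equation}\label{est:D}
|D_x(a)|\leq\tfrac12,\qquad |D_x^{(\ell)}(a)|\leq C_\ell|a|^{-\ell}.
\end{equation}
In particular, $\|G_x\|_\infty\leq1/\pi$.
\end{lemma}

\begin{proof}
Schl\"afli's formula \cite[\S6.22]{Wa} states that, for $\nu\neq0$ real and $\Re\zeta>0$,
\begin{equation}\label{schlafli}
I_{|\nu|}(\zeta)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\zeta\cos s}e^{-i\nu s}\,ds-\frac1\pi\int_0^\infty e^{-\zeta\cosh b}\sin(\pi|\nu|)e^{-b|\nu|}\,db.
\end{equation}
It extends to $\zeta=ix$ by dominated convergence. We invert the Fourier transform in $\nu$, using
\[
\int_\R e^{i\nu s}\sin(\pi|\nu|)e^{-b|\nu|}\,d\nu=\sum_\pm\frac{\pi\pm s}{(\pi\pm s)^2+b^2},
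\]
and obtain \eqref{G}. To justify the exchange of integrals, restrict to $\epsilon<b<1/\epsilon$, where Fubini's theorem applies. Since
\[
\int_0^\infty|\sin\pi\nu|\,e^{-b|\nu|}\,db\leq\pi,\qquad \int_0^\infty\frac{|a|}{a^2+b^2}\,db\leq\frac\pi2,
\]
the truncated functions of $\nu$ and of $s$ converge boundedly, hence in $\mathcal S'(\R)$, as $\epsilon\to0$. Thus \eqref{G} holds as an identity of distributions, and both sides are continuous for $s\neq\pm\pi$.

The last display also gives $|D_x|\leq\frac12$. Finally, $a/(a^2+b^2)=\Re\,(a+ib)^{-1}$, so its $\ell$-th derivative in $a$ is at most $\ell!\,(a^2+b^2)^{-(\ell+1)/2}$ in modulus. Integration in $b$ completes the proof of \eqref{est:D}.
\end{proof}

We shall also use a standard property of even functions. If $q$ is smooth and even on $[-c,c]$, then $u\mapsto q(\sqrt u)$ is smooth on $[0,c^2]$, and
\begin{equation}\label{even}
\Big|\frac{d^\ell}{du^\ell}\,q(\sqrt u)\Big|\leq\sup_{[-c,c]}|q^{(2\ell)}|.
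\end{equation}
Indeed, the first derivative is $q_1(\sqrt u)$ with $q_1(s)=q'(s)/(2s)=\frac12\int_0^1q''(\theta s)\,d\theta$. This function is again smooth and even, so one can iterate.

\begin{proof}[The proof of Proposition \ref{prop:dec}]
Choose an even $\chi\in C_c^\infty((-R,R))$ equal to $1$ on a neighborhood of $[-\pi,\pi]$. Set $\phi_x=\chi G_x$ and $f_x(u)=\phi_x(\sqrt u)$.

On the support of $1-\chi$, Lemma \ref{lem:G} gives $|G_x^{(\ell)}(s)|\leq C_\ell|s|^{-\ell}$ for all $\ell\geq0$. Hence, for $\ell\geq2$, the $\ell$-th derivative of $(1-\chi)G_x$ is bounded in $L^1(\R)$ uniformly in $x$. Its Fourier transform is $(i\nu)^\ell(M_x-\widehat{\phi_x})$, which proves \eqref{est:tail}.

Next we apply Bernstein's argument to $G_x$. By \eqref{bessel}, the inequality $\Gamma(\nu+1)\geq(\nu/e)^\nu$ and $e^2<8$,
\[
|M_x(\nu)|\leq\Big(\frac{ex}{2|\nu|}\Big)^{|\nu|}\leq e^{-|\nu|},\qquad|\nu|\geq4x.
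\]
Take a Schwartz function $\eta$ with $0\leq\widehat\eta\leq1$ and $\widehat\eta=1$ on $[-4,4]$, and put $\eta_x(s)=x\eta(xs)$. The Fourier transform of $G_x-G_x*\eta_x$ is bounded by $e^{-|\nu|}$ on $\R$. Consequently
\[
\|G_x^{(\ell)}\|_\infty\leq\|G_x\|_\infty\|\eta_x^{(\ell)}\|_{L^1}+\int_\R|\nu|^\ell e^{-|\nu|}\,d\nu\leq C_\ell\,x^\ell.
\]
The chain rule now gives \eqref{est:f} on $u\geq1$. On $0\leq u\leq1$ we have
\[
2\pi f_x(u)=e^{ix\cos\sqrt u}-q_x(\sqrt u),\qquad q_x(s)=D_x(\pi+s)+D_x(\pi-s).
\]
The $\ell$-th derivative of the first term is $O(x^\ell)$, because $\cos\sqrt u$ is smooth. That of the second is $O(1)$, by \eqref{est:D} and \eqref{even}.
\end{proof}

\section{The parametrix below the conjugate radius}\label{sec:par}

In this section, we bound the kernel of $\widehat\phi(\sqrt P)=\int\phi(s)\cos(s\sqrt P)\,ds$ for even $\phi$. We integrate against $\phi$ before running Hadamard's recursion, so that every term of the parametrix is a smooth function.

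For $f\in C_c^\infty([0,\infty))$ and $a>0$, the Weyl fractional integral is
\[
W^af(u)=\frac1{\Gamma(a)}\int_0^\infty f(u+\sigma)\sigma^{a-1}\,d\sigma,\qquad u\geq0.
\]
Integration by parts gives $W^af=-W^{a+1}(f')$, and this relation defines $W^a$ for $a\leq0$. Then $W^0f=f$, and each $W^af$ is smooth on $[0,\infty)$ and vanishes to the right of the support of $f$. For all real $a$ and $b$,
\begin{equation}\label{W}
\begin{gathered}
(W^af)'=W^a(f')=-W^{a-1}f,\qquad W^aW^bf=W^{a+b}f,\\
W^a(uf)=uW^af+aW^{a+1}f.
\end{gathered}
\end{equation}
For positive orders these identities follow from the definition and the Beta integral. Differentiation in $u$ extends them to all orders.

\begin{proposition}[Kernel bound on $Y$]\label{prop:par}
Fix $0<R<\conR$. There are $N$ and $C$ such that, for all $f\in C_c^\infty([0,R^2))$ and $\phi(s)=f(s^2)$,
\begin{equation}\label{est:par}
\sup_{y_1,y_2\in Y}\big|\widehat\phi(\sqrt P)(y_1,y_2)\big|\leq C\Big(\|f\|_\infty+\sum_{j=0}^N\|W^{j-\mu}f\|_\infty\Big).
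\end{equation}
\end{proposition}

\subsection{The Euclidean model}

Let $\B=\{v\in\R^{n-1}:|v|<R\}$, and let $\nabla$ and $\Delta_0=-\sum_i\partial_{v_i}^2$ be the Euclidean gradient and Laplacian. By \eqref{even}, the functions $\phi$ in Proposition \ref{prop:par} are exactly the even elements of $C_c^\infty((-R,R))$. For such $\phi$ and $j\in\mathbb Z$, define $A_j\phi\in C_c^\infty(\B)$ by
\[
A_j\phi(v)=(W^{j-\mu}f)(|v|^2).
\]

\begin{lemma}\label{lem:A}
We have
\begin{equation}\label{A}
\nabla A_j\phi=-2v\,A_{j-1}\phi,\qquad A_j(\phi'')+\Delta_0A_j\phi=4j\,A_{j-1}\phi,
\end{equation}
and
\begin{equation}\label{mass}
\int_{\B}A_0\phi\,dv=\pi^\mu\int_\R\phi\,ds.
\end{equation}
\end{lemma}

\begin{proof}
The first identity is the chain rule. Since $\phi''(s)=(4uf''+2f')|_{u=s^2}$, we get from \eqref{W}
\begin{align*}
A_j(\phi'')&=4|v|^2A_{j-2}\phi+(4j-4\mu-2)A_{j-1}\phi,\\
\Delta_0A_j\phi&=-4|v|^2A_{j-2}\phi+2(n-1)A_{j-1}\phi.
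\end{align*}
Adding these and using $n-1=2\mu+1$ gives the second identity. In polar coordinates, the left side of \eqref{mass} is
\[
\pi^{\mu+\frac12}\big(W^{\mu+\frac12}W^{-\mu}f\big)(0)=\pi^\mu\int_0^\infty f(u)u^{-\frac12}\,du=\pi^\mu\int_\R\phi\,ds.\qedhere
\]
\end{proof}

\subsection{The lift to the tangent space}

The map $(y,v)\mapsto(y,\exp_yv)$ is a local diffeomorphism near the compact set $\mathsf K=\{(y,v)\in TY:|v|\leq R\}$. Covering $\mathsf K$ by finitely many open sets on which this map is injective, we find
\begin{equation}\label{count}
\sup_{y_1,y_2\in Y}\#\{v\in T_{y_2}Y:\ |v|<R,\ \exp_{y_2}v=y_1\}<\infty.
\end{equation}

Fix $y_2$ and identify $T_{y_2}Y$ isometrically with $\R^{n-1}$. Denote by $\tilde h$, $\tilde P$ and $\tilde\varphi_k$ the pullbacks of $h$, $P$ and $\varphi_k$ to $\B$ under $\exp_{y_2}$. Write the volume element of $\tilde h$ as $\Theta\,dv$, so that $\Theta>0$ and $\Theta(0)=1$. The differential operator $\tilde P$ is formally symmetric with respect to $\Theta\,dv$, and $\tilde P\tilde\varphi_k=\nu_k^2\tilde\varphi_k$.

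By the Gauss lemma, $\sum_j\tilde h^{ij}(v)v_j=v_i$. Thus the $\tilde h$-gradient of a smooth radial function $A$ is $\nabla A$, and for smooth $w$
\[
\tilde P(wA)=(\tilde Pw)A+w\,\Delta_0A-(2\nabla w+w\nabla\log\Theta)\cdot\nabla A.
\]
Combining this with \eqref{A}, we obtain
\begin{equation}\label{step}
wA_j(\phi'')+\tilde P(wA_j\phi)=(\tilde Pw)A_j\phi+4\Theta^{-\frac12}\big[(j+v\cdot\nabla)(\Theta^{\frac12}w)\big]A_{j-1}\phi.
\end{equation}
Define the Hadamard coefficients by $w_0=\pi^{-\mu}\Theta^{-1/2}$ and
\[
w_j(v)=-\frac14\Theta(v)^{-\frac12}\int_0^1\theta^{j-1}\big(\Theta^{\frac12}\tilde Pw_{j-1}\big)(\theta v)\,d\theta,\qquad j\geq1.
\]
For $w=w_j$, the coefficient of $A_{j-1}\phi$ in \eqref{step} is $0$ if $j=0$, and $-\tilde Pw_{j-1}$ if $j\geq1$. The sum over $j$ therefore telescopes:
\begin{equation}\label{K}
K(\phi'')+\tilde PK\phi=(\tilde Pw_N)A_N\phi,\qquad\text{where}\quad K\phi=\sum_{j=0}^Nw_jA_j\phi.
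\end{equation}
In local orthonormal frames, $\Theta$, the $w_j$ and the coefficients of $\tilde P$ are smooth functions of $(y_2,v)$ near $\mathsf K$. By compactness, they and each of their $v$-derivatives are bounded on $\B$ uniformly in $y_2$.

\subsection{The remainder}

It remains to compare $K\phi$ with the true kernel. We do this one eigenfunction at a time.

\begin{proof}[The proof of Proposition \ref{prop:par}]
Fix an integer $N>2L+\mu+1$, and set
\[
T_k(\phi)=\int_\B (K\phi)\,\tilde\varphi_k\,\Theta\,dv.
\]
We extend $T_k$ by zero on odd test functions. In view of \eqref{even}, it is then an even distribution on $(-R,R)$. A change of variables in the definition of $W^{N-\mu}$ shows that
\[
A_N\phi(v)=\frac1{\Gamma(N-\mu)}\int_\R\phi(s)\,|s|\,(s^2-|v|^2)_+^{N-\mu-1}\,ds.
\]
Hence, pairing \eqref{K} with $\tilde\varphi_k$, we find that $T_k''+\nu_k^2T_k=e_k$ on $(-R,R)$, where $e_k$ is the even continuous function
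\[
e_k(s)=\frac{|s|}{\Gamma(N-\mu)}\int_\B(s^2-|v|^2)_+^{N-\mu-1}(\tilde Pw_N)\,\tilde\varphi_k\,\Theta\,dv.
\]
For $|s|<R$ the first factor of the integrand has compact support in $\B$, and its $C^{2L}$ norm is bounded uniformly in $s$. Writing $\tilde\varphi_k=\nu_k^{-2L}\tilde P^L\tilde\varphi_k$ and integrating by parts gives
\begin{equation}\label{est:e}
|e_k(s)|\leq C\nu_k^{-2L}\|\varphi_k\|_\infty.
\end{equation}
Being an even solution of this ordinary differential equation, $T_k$ is the continuous function
\begin{equation}\label{duhamel}
T_k(s)=c_k\cos(\nu_ks)+\int_0^s\frac{\sin(\nu_k(s-\sigma))}{\nu_k}\,e_k(\sigma)\,d\sigma
\end{equation}
for some constant $c_k$.

To find $c_k$, take an even $\psi\in C_c^\infty((-R,R))$ with integral $1$, and let $\psi_\epsilon(s)=\epsilon^{-1}\psi(s/\epsilon)$. By homogeneity of $W^{j-\mu}$,
\[
A_j\psi_\epsilon(v)=\epsilon^{2j}\,\epsilon^{-(n-1)}(A_j\psi)(v/\epsilon).
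\]
Only the term $j=0$ survives as $\epsilon\to0$, and \eqref{mass} yields
\[
c_k=\lim_{\epsilon\to0}T_k(\psi_\epsilon)=\pi^\mu w_0(0)\tilde\varphi_k(0)=\varphi_k(y_2).
\]
Integrating \eqref{duhamel} against $\phi$ and using \eqref{est:e}, we conclude that
\begin{equation}\label{coef}
\big|T_k(\phi)-\widehat\phi(\nu_k)\varphi_k(y_2)\big|\leq C\nu_k^{-2L}\|\varphi_k\|_\infty\|f\|_\infty.
\end{equation}

Finally, we push $K\phi$ down to $Y$ by setting
\[
U(y)=\sum_{v\in\B,\ \exp_{y_2}v=y}K\phi(v).
\]
Since $K\phi\in C_c^\infty(\B)$ and $\exp_{y_2}:(\B,\tilde h)\to(Y,h)$ is a local isometry, a partition of unity shows that $U$ is smooth and that $\int_YU\varphi_k=T_k(\phi)$. Thus $U=\sum_kT_k(\phi)\varphi_k$, with uniform convergence. Multiply \eqref{coef} by $|\varphi_k(y_1)|$ and sum over $k$. By \eqref{sum},
\[
\big|U(y_1)-\widehat\phi(\sqrt P)(y_1,y_2)\big|\leq C\|f\|_\infty.
\]
On the other hand, $|U(y_1)|\leq C\sum_{j=0}^N\|W^{j-\mu}f\|_\infty$ by \eqref{count} and the boundedness of the $w_j$. This proves \eqref{est:par}.
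\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

By \eqref{reduction}, we have to show that the kernel of $M_x(\sqrt P)$ is $O(x^{\nu_0})$ for $x\leq1$ and $O(x^\mu)$ for $x\geq1$.

\subsection{Part I: The region $x\leq1$}

Here $(x/2)^\nu\leq x^{\nu_0}$ for $\nu\geq\nu_0$, so \eqref{crude} and \eqref{bessel} give
\[
\big|M_x(\sqrt P)(y_1,y_2)\big|\leq Cx^{\nu_0}\sup_{\nu\geq\nu_0}\frac{\nu^{2L}}{\Gamma(\nu+1)}\leq Cx^{\nu_0}.
\]

\subsection{Part II: The region $x\geq1$}

Choose $R$ with $\pi<R<\conR$, so that Propositions \ref{prop:dec} and \ref{prop:par} both apply. This is the only use of the hypothesis $\conR>\pi$. By \eqref{crude} and \eqref{est:tail} with $\ell=2L$, the kernel of $(M_x-\widehat{\phi_x})(\sqrt P)$ is $O(1)$. Since $\|f_x\|_\infty\leq C$, Proposition \ref{prop:par} yields
\[
\big|M_x(\sqrt P)(y_1,y_2)\big|\leq C+C\sum_{j=0}^N\|W^{j-\mu}f_x\|_\infty.
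\]
As $\mu\geq0$, the right side is $O(x^\mu)$ once we know that
\begin{equation}\label{est:W}
\|W^af_x\|_\infty\leq C_a\,x^{\max\{-a,0\}},\qquad a\in\tfrac12\mathbb Z.
\end{equation}
For $a>0$ this holds because $f_x$ is bounded and supported in $[0,R^2]$. For $a=-\ell$ with $\ell\geq0$ an integer, it is \eqref{est:f}. For $a=-\ell-\frac12$, we split the defining integral at $\sigma=1/x$ and integrate by parts once on $[1/x,\infty)$:
\begin{align*}
\sqrt\pi\,|W^af_x(u)|&=\Big|\int_0^\infty f_x^{(\ell+1)}(u+\sigma)\,\sigma^{-\frac12}\,d\sigma\Big|\\
&\leq2x^{-\frac12}\|f_x^{(\ell+1)}\|_\infty+2x^{\frac12}\|f_x^{(\ell)}\|_\infty\leq Cx^{\ell+\frac12}.
\end{align*}
This proves \eqref{est:W}, and with it Theorem \ref{thm:main}. \qed

\end{document}
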